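\documentclass{amsart}
\usepackage{amssymb,a4wide}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cX}{\mathcal X}
\newcommand{\db}{\bar\partial}
\DeclareMathOperator{\Span}{span}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}

\title{Nilmanifolds without fibred complex structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
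We study complex structures on nilmanifolds without assuming that they are invariant. A K\"ahler tower is a compact complex manifold which is bimeromorphic to an iterated fibration with K\"ahler general fibres. We show that if a K\"ahler tower maps with non-zero degree onto a nilmanifold, then the general fibre of its algebraic reduction is bimeromorphic to a nilmanifold with an invariant complex structure, whose Lie algebra contains the commutator ideal. From this we obtain $2$-step nilmanifolds in every large even dimension which have no invariant complex structure and are not dominated by any K\"ahler tower. We also construct a $4$-step nilmanifold for which this remains true after multiplication by any torus. Finally, we exhibit two $6$-dimensional nilpotent Lie algebras whose nilmanifolds carry no complex structure with a non-constant meromorphic function.
\end{abstract}
\maketitle

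\section{Introduction}

A nilmanifold $M=\Gamma\backslash N$ is parallelizable, so in even dimension it carries almost complex structures. Whether one of them is integrable is a natural test case for Yau's problem \cite[Problem 52]{Yau}, which asks if every closed almost complex manifold of dimension at least $6$ is complex (see also \cite{FSW}). For invariant structures, the question only involves the Lie algebra $\n$ of $N$. Salamon \cite{Sal} answered it in dimension $6$. Barberis, Moroianu and Tolcachier \cite{BMT} recently found the first even-dimensional $2$-step nilpotent Lie algebras without complex structures, and proved that adding a factor $\R^2$ never creates one.

These are results about $\n$ rather than $M$. Already the torus $T^6$ has non-invariant complex structures, found by Blanchard \cite{Bl} and studied by Calabi, Sommese and Catanese \cite{Cal,Som,Cat}. They are families of complex tori with varying periods. The same construction gives complex structures on nilmanifolds whose Lie algebra has none (see \S\ref{s:example}). Thus an obstruction on $\n$ need not be an obstruction on $M$.

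In this paper we obtain obstructions on $M$ itself, valid for all complex structures that can be assembled from K\"ahler pieces. We call a compact complex manifold a \emph{K\"ahler tower} if, up to bimeromorphic equivalence, it admits a sequence of fibrations
\[X=X_m\to X_{m-1}\to\dots\to X_0=\{\mathrm{pt}\}\]
whose general fibres are bimeromorphic to K\"ahler manifolds. Nothing is assumed about the singular fibres, and no group is assumed to act. The class contains the K\"ahler manifolds, the iterated holomorphic torus bundles, the manifolds of Blanchard, the complex six-spheres described in \cite{Eng}, and all $n$-folds of algebraic dimension $a(X)\geq n-1$. We say that $X$ \emph{dominates} $M$ if they have the same real dimension and there is a continuous map $X\to M$ of non-zero degree.

\begin{thmintro}\label{thmA}
Let $X$ be a K\"ahler tower which dominates a nilmanifold $\Gamma\backslash N$. Then $\n$ has a rational ideal $\h\supset[\n,\n]$ of codimension $2a(X)$ which admits a complex structure. The general fibre of the algebraic reduction of $X$ is bimeromorphic to a nilmanifold with Lie algebra $\h$, endowed with an invariant complex structure.
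\end{thmintro}

In particular, a K\"ahler tower without non-constant meromorphic functions which dominates a nilmanifold is bimeromorphic to a nilmanifold with an invariant complex structure.

For towers of length one, the basic result is that a K\"ahler nilmanifold is a torus \cite{BG,Has}. This extends to domination by \cite{MSZ}. Closest to Theorem \ref{thmA} are the work of Catanese, Oguiso and Peternell \cite{COP} on threefolds homeomorphic to a torus, and that of Fino, Grantcharov and Verbitsky \cite{FGV} on the algebraic reduction of invariant complex structures. Our proof uses ideas from the study of algebraic reductions by Ueno, Fujiki and Campana \cite{Ue,Fu,Cam}.

Theorem \ref{thmA} alone does not exclude any $2$-step nilmanifold, since $[\n,\n]$ is then abelian. Our main result is a second obstruction, which does. Let $\n$ be $2$-step nilpotent of \emph{type} $(p,q)$, that is, $\n'=[\n,\n]$ has dimension $p$ and $\n/\n'$ has dimension $q$. Set
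\[\iota(\n):=\max\{\dim P\ |\ P\subset(\n/\n')_\C,\ \dim[P,P]\leq p/2\}.\]
If $\n$ has a complex structure, then $q\leq 2\iota(\n)$, as one sees by projecting $\n^{0,1}$ to $(\n/\n')_\C$. A weaker inequality survives without invariance.

\begin{thmintro}\label{thmB}
If a $2$-step nilmanifold of type $(p,q)$ is dominated by a K\"ahler tower, then
\begin{equation}\label{eq:main}
q\leq 2p+2\iota(\n)^2+12\iota(\n).
\end{equation}
This inequality fails for the generic Lie algebra of type $(p,q)$ whenever $p\geq5000$ and $6p\leq q\leq p^2/100$. Consequently, in every even dimension $\geq35000$ there are $2$-step nilmanifolds which have no invariant complex structure and are not dominated by any K\"ahler tower.
\end{thmintro}

We have not tried to optimize the constants. In higher step, the obstruction can persist under products with tori, just as the invariant obstruction does in \cite{BMT}.

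\begin{thmintro}\label{thmC}
There is a $4$-step nilmanifold $M$ such that, for every $k\geq0$, the product $M\times T^k$ has no invariant complex structure and is not dominated by any K\"ahler tower.
\end{thmintro}

In dimension $6$ we obtain a statement with no assumption on the complex structure.

\begin{thmintro}\label{thmD}
Let $M$ be a nilmanifold whose Lie algebra is
\[(0,\,0,\,e^{12},\,e^{13},\,e^{14}+\varepsilon e^{23},\,e^{34}-e^{25}),\qquad \varepsilon\in\{0,1\}.\]
Then every compact complex threefold which dominates $M$ has algebraic dimension zero and is not a K\"ahler tower. In particular, no complex structure on $M$ has a non-constant meromorphic function.
\end{thmintro}

These theorems do not decide Yau's problem: we do not know whether the nilmanifolds above carry any complex structure. They show that such a structure could be neither invariant nor an iterated K\"ahler fibration, even after blowing up or passing to a branched cover. All the complex structures on nilmanifolds that we know from the literature are of one of these two kinds.

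\medskip
The paper is organized as follows. Section \ref{sec:prelim} contains preliminaries and two lemmas on arbitrary fibrations. In Section \ref{sec:3} we show that a single step of a tower which does not increase the algebraic dimension can be replaced by a smooth family of tori. Section \ref{sec:4} iterates this to prove Theorem \ref{thmA}. Inequality \eqref{eq:main} is proved in Section \ref{sec:5}. In Section \ref{sec:6} we construct the examples and complete the proofs of Theorems \ref{thmB}, \ref{thmC} and \ref{thmD}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Nilmanifolds}
Let $M=\Gamma\backslash N$, where $N$ is a simply connected nilpotent Lie group and $\Gamma$ is a lattice. The \emph{hull} of a subgroup of $\Gamma$ is the Lie algebra of the smallest connected subgroup of $N$ containing it. An ideal $\fa\subset\n$, with group $A$, is \emph{rational} if $\Gamma\cap A$ is a lattice in $A$. In that case $M$ is a fibre bundle over the nilmanifold $M/A:=\Gamma A\backslash N$, with fibre $M_A:=(\Gamma\cap A)\backslash A$. Two homotopic smooth maps $X\to M$ differ by right multiplication by a smooth map $X\to N$.

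A complex structure on $\n$ is the same as a subalgebra $\fl=\n^{0,1}$ of $\n_\C$ with $\fl\oplus\bar\fl=\n_\C$. We call $M$ with the induced invariant structure a \emph{complex nilmanifold}. An $\fl$-module $E_0$ defines a holomorphic structure on the bundle $E=M\times E_0$. If $E_0$ is an $\n$-module, then $E$ is the associated flat bundle in its left-invariant trivialization.

\begin{thm}[{\cite[Theorem 1.1]{HST}}]\label{thm:dol}
Let $M$ be a complex nilmanifold and let $E_0$ be a finite-dimensional nilpotent $\fl$-module. The inclusion of the invariant forms $\Lambda^*\fl^*\otimes E_0$ in the complex of $E$-valued $(0,*)$-forms on $M$ is an isomorphism in cohomology.
\end{thm}

This is proved in \cite{HST} for $E_0=\C$, after important special cases in \cite{CF,CFGU}. The stated version follows by the five lemma.

The next lemma is known \cite{Has,MSZ}. We recall Hasegawa's argument.

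\begin{lem}\label{lem:torus}
A nilmanifold dominated by a compact K\"ahler manifold $B$ is a torus.
\end{lem}
\begin{proof}
Since $B$ is formal \cite{DGMS}, the map in cohomology is induced by a morphism of differential graded algebras $\rho:(\Lambda^*\n^*,d)\to(H^*(B,\R),0)$. It is non-zero on the top exterior power, which lies in every non-zero ideal. Hence $\rho$ is injective, and $\rho\circ d=0$ gives $d=0$.
\end{proof}

\subsection{Fibrations and K\"ahler towers}
A \emph{fibration} is a surjective holomorphic map with connected fibres between compact connected complex manifolds. \emph{General} means outside a proper analytic subset, and \emph{very general} means outside a countable union of such subsets. Fujiki's class $\cC$ consists of the compact complex varieties bimeromorphic to K\"ahler manifolds. It is stable under taking subvarieties and generically finite covers, and its smooth members satisfy the Hodge decomposition \cite{Fu}.

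\begin{defi}
A compact complex manifold is a \emph{K\"ahler tower} if it is bimeromorphic to a manifold $X_m$ admitting fibrations $X_m\to X_{m-1}\to\dots\to X_0=\{\mathrm{pt}\}$ whose general fibres belong to $\cC$.
\end{defi}

We use freely Hironaka's resolution and flattening theorems \cite{Hir}, and Grauert's theorem that direct images are coherent and commute with base change at general points. A modification between manifolds changes neither the fundamental group nor the cohomology of a holomorphic vector bundle on the target. After a modification, every compact complex manifold $X$ has an \emph{algebraic reduction}. This is a fibration onto a projective manifold of dimension $a(X)$ with the same meromorphic functions as $X$ \cite{Ue}.

\begin{lem}\label{lem:descent}
Let $\pi:X\to Y$ be a fibration with general fibre $F$, and let $\phi:X\to M$ have non-zero degree. Then the hull $\fa$ of $\phi_*\pi_1(F)$ is a rational ideal, and $\phi$ is homotopic to a map covering some $\psi:Y\to M/A$. Moreover $\dim\fa\geq\dim_\R F$, and if equality holds, then $\psi$ has non-zero degree.
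\end{lem}
\begin{proof}
Let $Y^\circ$ be the set of regular values of $\pi$. The sequence $\pi_1(F)\to\pi_1(\pi^{-1}Y^\circ)\to\pi_1(Y^\circ)\to1$ is exact, and $\phi_*\pi_1(\pi^{-1}Y^\circ)=\phi_*\pi_1(X)$ has finite index in $\Gamma$. So $A$ is normalized by a lattice, hence is normal, and we obtain a homomorphism $\pi_1(Y^\circ)\to\Gamma/(\Gamma\cap A)$.

The kernel of $\pi_1(Y^\circ)\to\pi_1(Y)$ is normally generated by small loops around divisors. A power of each such loop lifts to a small loop around a divisor of $X$, which is contractible in $X$. Since $\Gamma/(\Gamma\cap A)$ is torsion-free, our homomorphism factors through $\pi_1(Y)$. As $M/A$ is aspherical, this gives $\psi$, and the homotopy lifting property gives the first assertion.

Now $\phi$ factors through the pull-back bundle $\psi^*M$, which has dimension $\dim_\R Y+\dim\fa$. This dimension is therefore at least $\dim M$. In case of equality, the map $\psi^*M\to M$ has non-zero degree, and its degree is $\pm\deg\psi$.
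\end{proof}

\subsection{Extension across singular fibres}
The next lemma says that $R^1\pi_*\cO_X$ is torsion-free. Results of this kind are classical in algebraic geometry (see, for instance, \cite{Ray}). We need it without any K\"ahler assumption.

\begin{lem}\label{lem:tf}
Let $\pi:X\to Y$ be a fibration and let $U\subset Y$ be open. Let $\beta$ be a $\db$-closed $(0,1)$-form on $\pi^{-1}(U)$ which is $\db$-exact on the general fibre. Then $\beta$ is $\db$-exact over a neighbourhood of each point of $U$.
\end{lem}
\begin{proof}
Shrink $U$ to a ball. By Grauert's theorem, the class of $\beta$ is annihilated by some non-zero $f\in\cO(U)$. So over $U^\circ=\{f\neq0\}$ we have $\beta=\db w$, where $fw$ is smooth on $\pi^{-1}(U)$. Near each point of $\pi^{-1}(U)$, the function $w$ is the sum of a smooth function and a meromorphic one. Choose a modification $\mu:Y'\to Y$, with $Y'$ smooth, such that the main component $X'$ of $X\times_YY'$ is equidimensional over $Y'$. We may assume that over $U^\circ$ the map $\pi$ is a submersion and $\mu$ is an isomorphism.

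\medskip
{\bf Step 1.} We show that the oscillation of $w$ on the fibres is locally bounded over $U$. Otherwise $w(x)-w(x')$ has a pole on the normalization of the closure of $\{(x,x')\ |\ \pi(x)=\pi(x')\in U^\circ\}$. It then tends to infinity along some holomorphic arc $(x(t),x'(t))$ which lies over $U^\circ$ for $t\neq0$.

Let $S$ be the normalization of the closure of the family of fibres over $\pi(x(t))$, $t\neq0$. After replacing $t$ by a root, we may assume that $t$ vanishes to order one along each component of the central fibre $S_0$. This fibre is compact and connected. Suppose that the poles of $w$ on $S$ have maximal order $e\geq1$. Then $t^ew$ restricts to a holomorphic function on $S_0$, hence to a constant $c$, and the poles of $w-ct^{-e}$ have order less than $e$. By induction, $w$ differs from a polynomial in $1/t$ by a bounded function. This contradicts the choice of the arc.

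\medskip
{\bf Step 2.} Cover $\mu^{-1}(U)$ by small open sets $U_j$. By equidimensionality, there are small local analytic subsets $T_j\subset X'$ which are finite branched coverings of $U_j$. Near $T_j$ write $\beta=\db w_j$ with $w_j$ smooth and bounded. Let $h_j$ be the average of $w-w_j$ over the sheets of $T_j$. It is holomorphic on $U_j\cap U^\circ$, and $w-h_j$ is bounded by Step 1.

The differences $h_j-h_k$ are bounded, so they extend and define a class in $H^1(\mu^{-1}U,\cO)=0$. Hence there is $h\in\cO(U^\circ)$ such that $w-\pi^*h$ is locally bounded. By Riemann's extension theorem, $w-\pi^*h$ extends to a smooth primitive of $\beta$ on $\pi^{-1}(U)$.
\end{proof}

\section{Fibrations which do not increase the algebraic dimension}\label{sec:3}

Throughout this section, $\pi:X\to Y$ is a fibration with $a(X)=a(Y)$. Then every meromorphic function on $X$ is constant on the general fibre. The first two lemmas are variants of results of Ueno, Fujiki and Campana \cite{Ue,Fu,Cam}. We include proofs because $X$ is not assumed to belong to $\cC$.

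\begin{lem}\label{lem:unirat}
Let $\cL$ be a line bundle on $X$ which has non-zero sections on the general fibre $F$. Then the image of $F$ under the linear system $|\cL_F|$ is unirational.
\end{lem}
\begin{proof}
Over a small connected open set $U\subset Y$, choose sections of $\cL$ which restrict to a basis on the general fibre $F_y$. They define a meromorphic map $g_U:\pi^{-1}(U)\dashrightarrow\PP^r$. Let $Z_y$ be the image of $F_y$. By flattening, $y\mapsto[Z_y]$ is a meromorphic map to a Hilbert scheme $\mathrm{Hilb}$. We obtain a meromorphic map
\[\mu_U:\pi^{-1}(U)\dashrightarrow\mathrm{Hilb}\times\PP^r,\qquad x\mapsto([Z_{\pi(x)}],g_U(x)).\]
Two such maps differ by a meromorphic map to $G=\mathrm{GL}(r+1,\C)$. So the Zariski closure $\Sigma$ of the $G$-orbit of the image of $\mu_U$ is irreducible and independent of $U$.

By Rosenlicht's theorem \cite{Ros}, finitely many $G$-invariant rational functions separate the orbits in a dense invariant open subset of $\Sigma$. Their pull-backs under the maps $\mu_U$ glue to meromorphic functions on $X$, which are constant on $F_y$. Hence the stabilizer of $Z_y$ in $G$ has a dense orbit in $Z_y$. An irreducible variety with a dense orbit under a linear algebraic group is unirational.
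\end{proof}

\begin{lem}\label{lem:alb}
{\rm(a)} If the general fibre belongs to $\cC$, then the Albanese map of a very general fibre is surjective.

{\rm(b)} If $\pi$ is a submersion whose fibres are complex tori, then no divisor of $X$ maps onto $Y$.
\end{lem}
\begin{proof}
(a) Let $\mathcal G$ be the image of $\pi^*\pi_*\Omega^1_{X/Y}\to\Omega^1_{X/Y}$, let $e$ be its rank, and set $\cL=(\Lambda^e\mathcal G)^{**}$. Take a fibre $F$ for which Lemma \ref{lem:unirat} holds for all powers of $\cL$. Its Albanese image $Z$ has dimension $e$. Products of $e$ holomorphic $1$-forms on $F$ give sections of $\cL_F$, and their ratios are the Pl\"ucker coordinates of the Gauss map of $Z$.

Let $Z'$ be the quotient of $Z$ by its connected stabilizer. It is a subvariety of an abelian variety \cite[Theorem 10.9]{Ue}, and its Gauss map is generically finite \cite[\S4]{GH}. So every $f\in\C(Z')$ satisfies an equation $s_0f^k+\dots+s_k=0$, where the $s_i$ are sections of some power $\cL_F^m$ and $s_0\neq0$. Then $s_0f$ is a holomorphic section of $\cL^m_F$. Therefore, for suitable $m$, the image of $F$ under $|\cL^m_F|$ dominates $Z'$. This image is unirational, so $Z'$ is a point. Since $Z$ generates the Albanese torus, it is the whole torus.

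(b) Such a divisor would restrict to a non-zero effective divisor $D$ on the general fibre. The linear system $|3D|$ maps a complex torus onto an abelian variety of positive dimension, which contradicts Lemma \ref{lem:unirat}.
\end{proof}

We now describe families of tori. Let $\Lambda$ be a local system of lattices on $Y$, and let $W$ be a holomorphic subbundle of the flat bundle $\Lambda_\C$ with $W\oplus\bar W=\Lambda_\C$. The holomorphic bundle $E=\Lambda_\C/W$ is isomorphic to $\Lambda_\R$ as a real bundle, and $E/\Lambda$ is a holomorphic family of complex tori. A \emph{holomorphic structure} on a smooth $E/\Lambda$-torsor $\cX\to Y$ is given by local sections which differ by holomorphic sections of $E/\Lambda$. It makes $\cX$ a complex manifold.

\begin{prop}\label{prop:family}
Assume that the general fibre $F$ belongs to $\cC$, and let $\phi:X\to M$ have non-zero degree. Let $\fa$ and $\psi$ be as in Lemma \ref{lem:descent}. Then $\fa$ is abelian, $\dim\fa=\dim_\R F$, and $\psi$ has non-zero degree. After modifications of $X$ and $Y$, the torus bundle $\cX=\psi^*M$ has a holomorphic structure for which $\phi:X\to\cX$ is homotopic over $Y$ to a holomorphic map.
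\end{prop}
\begin{proof}
Take $F$ very general. A surjective map from a manifold of class $\cC$ is injective in cohomology. So by Lemma \ref{lem:alb}(a), the cup product $\Lambda^2H^1(F,\R)\to H^2(F,\R)$ is injective, and $b_1(F)\leq\dim_\R F$. By the definition of the hull, $H^1(\fa)$ injects into $H^1(F,\R)$. If $\fa$ were not abelian, some non-zero element of $\Lambda^2H^1(\fa)$ would be exact, which is impossible. Hence $\fa$ is abelian and $\dim\fa\leq b_1(F)\leq\dim_\R F$. By Lemma \ref{lem:descent}, equality holds throughout and $\deg\psi\neq0$. In particular, $\fa^*=H^1(F,\R)$.

The bundle $\cX$ is a torsor under $\Lambda_\R/\Lambda$, where $\Lambda$ is a local system on $Y$ with stalk $\Gamma\cap A$. Choose smooth local sections $\sigma_j$ of $\cX$ over small open sets $U_j$. Then $f_j=\phi-\sigma_j$ is a multivalued $\fa$-valued function on $\pi^{-1}(U_j)$. The formula $\lambda\mapsto[\lambda(\db f_j)]$ defines a global morphism $\Lambda_\C^*\otimes\cO_Y\to R^1\pi_*\cO_X$, whose kernel has general fibre $H^{1,0}(F)$. After modifying $Y$ and $X$, this family of subspaces extends to a holomorphic subbundle $\cK\subset\Lambda^*_\C$. Set $W=\cK^\perp$ and $E=\Lambda_\C/W=\cK^*$.

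By Lemma \ref{lem:tf}, after refining the cover, there are single-valued smooth sections $v_j$ of $\pi^*E$ over $\pi^{-1}(U_j)$ such that
\[w_j:=(f_j\bmod W)-v_j\]
is holomorphic.

We claim that $W\cap\bar W=0$ at every $y\in Y$; the argument is that of Catanese \cite{Cat}. Equivalently, every real $\lambda\in\cK_y$ is zero. On $\pi^{-1}(y)$, the function $\lambda(w_j)$ is holomorphic with real periods. Its imaginary part is single-valued and pluriharmonic, hence constant. So the periods vanish, and the class of $\lambda(df_j)$ is zero on $\pi^{-1}(y)$. It is then zero on a neighbourhood of this fibre, and so on a general fibre. Since $\fa^*=H^1(F,\R)$, we get $\lambda=0$.

Thus $E\cong\Lambda_\R$. Locally over $Y$, the difference $w_j-w_k$ is single-valued and holomorphic, hence pulled back from $Y$. Therefore $v_j-v_k$ is a smooth cocycle on $Y$. Write it as $c_j-c_k$. Then $v=v_j-c_j$ is globally defined, and $w_j=(\phi-v)-(\sigma_j+c_j)$. It follows that the sections $\sigma_j+c_j$ define a holomorphic structure on $\cX$, for which $\phi-v$ is holomorphic.
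\end{proof}

\section{The algebraic reduction of a K\"ahler tower}\label{sec:4}

We first move the algebraic part of a tower to the bottom. Let $X=X_m\to\dots\to X_0$ be a K\"ahler tower. After a modification, we have an algebraic reduction $X\to B$. Let $Y_j$ be a smooth model of the Stein factorization of $X\to X_j\times B$. After further modifications, we obtain fibrations
\begin{equation}\label{eq:tower}
X=Y_m\to Y_{m-1}\to\dots\to Y_0=B,\qquad a(Y_j)=\dim B.
\end{equation}
A general fibre of $Y_j\to Y_{j-1}$ is generically finite over a subvariety of a general fibre of $X_j\to X_{j-1}$, so it belongs to $\cC$. We write $X_b$ for the fibre of $X$ over $b\in B$.

\begin{prop}\label{prop:fibres}
Let $X$ be as in \eqref{eq:tower}, let $\phi:X\to M$ have non-zero degree, and let $\h$ be the hull of $\phi_*\pi_1(X_b)$ for general $b$. After replacing $X$ by a modification, the following holds.
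\begin{enumerate}
\item For general $b$, there is a modification $\nu_b:X_b\to S_b$ onto a complex nilmanifold with Lie algebra $\h$, such that $\phi|_{X_b}$ is homotopic to the composition of $\nu_b$ with a finite covering $S_b\to M_H\subset M$.
\item If $D\subset X$ is a proper analytic subset, then $\nu_b(D\cap X_b)$ has codimension at least $2$ in $S_b$ for general $b$.
\end{enumerate}
\end{prop}
\begin{proof}
Both properties pass to further modifications of $X$. We argue by induction on $m$, the case $m=0$ being trivial. Apply Proposition \ref{prop:family} to $X\to Y:=Y_{m-1}$. We obtain an abelian ideal $\fa\subset\h$, a map $\psi:Y\to M/A$ of non-zero degree, and holomorphic maps $X\to\cX\to Y$, where $\cX$ is an $E/\Lambda$-torsor. The map $X\to\cX$ has non-zero degree, so it is surjective and generically finite. The hull of $\psi_*\pi_1(Y_b)$ is $\h/\fa$. After modifying $Y$ and $X$, and pulling back $\cX$, we may assume that (1) and (2) hold for $Y$.

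Take $b$ general, write $\nu:Y_b\to S$ for the map in (1), and let $\fl=(\h/\fa)^{0,1}$. Let $S'\to S$ be the pull-back of the bundle $M\to M/A$. Then $S'$ is a nilmanifold which finitely covers $M_H$. The homotopy in (1) identifies $\cX_b$ with $\nu^*S'$ as a smooth torsor.

\medskip
{\bf Step 1.} We show that $W|_{Y_b}$ is the pull-back of an invariant subbundle. Fix a complete $N$-invariant flag in $\fa_\C$. Outside a proper analytic subset $D\subset Y$, the subspace $W_y$ lies in a fixed Schubert cell for this flag. Let $d$ be the rank of $W$. Normalizing the leading Pl\"ucker coordinate to $1$ embeds the cell in $\Lambda^d\fa_\C$, equivariantly under the unipotent group $N$.

By (2), $W$ therefore defines a holomorphic section of the flat bundle with fibre $\Lambda^d\fa_\C$ over the complement of a subset of codimension at least $2$ in $S$. This section extends to $S$ by Hartogs' theorem, and it is invariant by Theorem \ref{thm:dol} in degree $0$. Hence $W|_{Y_b}=\nu^*(S\times W_0)$ for an $\fl$-submodule $W_0\subset\fa_\C$ with $W_0\oplus\bar W_0=\fa_\C$. In particular, $E|_{Y_b}$ is the pull-back of the bundle defined by the nilpotent $\fl$-module $\fa_\C/W_0$.

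\medskip
{\bf Step 2.} We show that $\cX_b$ is the pull-back of an invariant complex structure on $S'$. A linear splitting of $\h\to\h/\fa$ defines a connection $\nabla$ on the torsor $S'$, with invariant curvature $\Theta$. For a local holomorphic section $\sigma$ of $\cX_b$, let $\tau$ be the image in $E$ of the $(0,1)$-part of $\nabla\sigma$. It does not depend on $\sigma$, and it satisfies
\begin{equation}\label{eq:tau}
\db\tau=\Theta^{0,2}\bmod W.
\end{equation}
Conversely, by the Dolbeault lemma, every solution of \eqref{eq:tau} defines a unique holomorphic structure. Translation by a smooth section $v$ of $E$ changes $\tau$ by $\db v$.

By Theorem \ref{thm:dol}, the invariant forms compute $H^*(S,E)=H^*(Y_b,E)$. In degree $2$, this shows that \eqref{eq:tau} has an invariant solution. In degree $1$, it shows that $\tau=\nu^*\tau_0+\db v$ for some invariant solution $\tau_0$. The complex structure defined by $\tau_0$ on $S'$ is invariant. After a translation, $\cX_b\to S'$ is thus holomorphic, and it is a modification because $\nu$ is one.

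\medskip
{\bf Step 3.} Let $D\subset X$ be a proper analytic subset. By Lemma \ref{lem:alb}(b), its image in $\cX$ lies in the union of a set of codimension at least $2$ and the preimage of a proper analytic subset of $Y$. By (2) for $Y$, the image of $D\cap X_b$ in $S'$ has codimension at least $2$ for general $b$.

Apply this to the set where $X\to\cX$ is not a local biholomorphism. It follows that $X_b\to S'$ is an unramified covering outside a set of codimension at least $2$. Removing this set does not change $\pi_1(S')$, so the covering extends to a finite covering $S_b\to S'$. The map $X_b\to S'$ lifts to a holomorphic map $\nu_b:X_b\to S_b$ of degree one. This proves (1) and (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
By Lemma \ref{lem:descent}, $\h$ is a rational ideal. By Proposition \ref{prop:fibres}, it has a complex structure and $\dim\h=\dim_\R X_b$, so its codimension is $2\dim B=2a(X)$. By Lemma \ref{lem:descent} again, $B$ dominates $M/H$. Lemma \ref{lem:torus} shows that $\n/\h$ is abelian.
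\end{proof}

\section{An obstruction for $2$-step nilmanifolds}\label{sec:5}

In this section we prove \eqref{eq:main}. The idea is as follows. If the fibres $X_b$ are small, then $B$ is large. The $(0,2)$-parts of the $2$-forms defining the bracket of $\n$ must then be cancelled by the variation of the fibres. The next lemma shows that only forms of small rank can be cancelled.

\begin{lem}\label{lem:rank}
Let $\alpha:X\to Z$ be a fibration over a projective manifold, with general fibre $F$. Let $\beta_1,\dots,\beta_u$ be $\db$-closed $(0,1)$-forms on $X$ whose classes in $H^1(F,\cO)$ are linearly independent. Suppose that a $(0,1)$-form $\beta$ on $X$ satisfies
\begin{equation}\label{eq:beta}
\db\beta=\sum_{i=1}^u\beta_i\wedge\alpha^*\gamma_i+\alpha^*\eta,
\end{equation}
where the $\gamma_i$ are antiholomorphic $1$-forms and $\eta$ is an antiholomorphic $2$-form on $Z$. If $[\beta|_F]$ lies in the span of the classes $[\beta_i|_F]$, then $\eta$ has rank at most $4u$ at every point.
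\end{lem}
\begin{proof}
We omit $\alpha^*$ from the notation. Locally on $Z$, write $\gamma_i=dg_i$ with $g_i$ antiholomorphic, and $\eta=\db\epsilon$. Then $\beta+\sum g_i\beta_i-\epsilon$ is $\db$-closed. By assumption, its class in $R^1\alpha_*\cO_X$ is generically equal to $\sum s_i[\beta_i]$, with $s_i$ meromorphic. Other choices change the $s_i$ and the $g_i$ by the same constants. So $s=(s_i)$ is a meromorphic section of a flat $\PP^u$-bundle. After modifying $Z$ and $X$, we may assume that this section is holomorphic. On the complement $Z^\circ$ of its polar set, $f=(s_i-g_i)$ is a well-defined proper map $Z^\circ\to\C^u$, with
\begin{equation}\label{eq:df}
\partial f_i=ds_i,\qquad\db f_i=-\gamma_i.
\end{equation}

We claim that $\eta$ is $\db$-exact on $Z^\circ$. The form $\tilde\beta=\beta-\sum f_i\beta_i$ satisfies $\db\tilde\beta=\eta$, and it is $\db$-exact on the general fibre. By Lemma \ref{lem:tf}, over small open sets $U_j\subset Z^\circ$ we can write $\tilde\beta=\epsilon_j+\db v_j$, where $\epsilon_j$ is a form on $U_j$ with $\db\epsilon_j=\eta$. Locally over $Z$, the function $v_j-v_k$ differs from a smooth function on $Z$ by a holomorphic function, which is also pulled back from $Z$. So $v_j-v_k$ is a smooth cocycle on $Z^\circ$, say $c_j-c_k$. The forms $\epsilon_j+\db c_j$ glue to a primitive of $\eta$.

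Among the holomorphic $1$-forms $ds_i$ and $\bar\gamma_i$ on $Z^\circ$, choose a maximal family whose product $\sigma$ is not identically zero. Its degree $c$ is at most $2u$. Let $n=\dim Z$. If $n<c+2$, the lemma is trivial. Otherwise, let $\kappa$ be a K\"ahler form on $Z$, and let $\chi\geq0$ be a smooth function with compact support on $\C^u$. By \eqref{eq:df} and the maximality of $\sigma$, we have $\db(\chi\circ f)\wedge\bar\sigma=0$. Hence
\[(\chi\circ f)\,\bar\eta\wedge\sigma\wedge\bar\sigma\wedge\kappa^{n-c-2}\]
is $\db$-closed and has compact support in $Z^\circ$. By Stokes' theorem, its product with $\eta$ has integral zero. The integrand is a non-zero constant times $(\chi\circ f)|\bar\eta\wedge\sigma|^2\kappa^n$. As $\chi$ is arbitrary, $\eta\wedge\bar\sigma=0$. At points where $\sigma\neq0$, the form $\eta$ therefore vanishes on a subspace of codimension $c$, so its rank is at most $2c\leq4u$. By semicontinuity, this holds everywhere.
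\end{proof}

\begin{thm}\label{thm:ineq}
If a $2$-step nilmanifold $M$ of type $(p,q)$ is dominated by a K\"ahler tower, then $q\leq2p+2\iota^2+12\iota$, where $\iota=\iota(\n)$.
\end{thm}
\begin{proof}
Let $\phi:X\to M$, $B$ and $\h$ be as in Proposition \ref{prop:fibres}, with $\phi$ smooth. Write $\n=V\oplus\n'$ and $\h=V'\oplus\n'$, with $V'\subset V$ of dimension $k$. Then $\dim B=(q-k)/2$.

For general $b$, let $\fl_b\subset\h_\C$ be the complex structure of $S_b$. Let $P_b\subset V'_\C$ be the projection of $\fl_b$, and set $K_b=\fl_b\cap\n'_\C$. Since $\fl_b$ is a subalgebra and $\fl_b\oplus\bar\fl_b=\h_\C$, we have
\[[P_b,P_b]\subset K_b,\qquad\dim K_b\leq p/2,\qquad P_b+\bar P_b=V'_\C.\]
By Theorem \ref{thm:dol}, the annihilator of $P_b$ is the kernel of $V_\C^*\to H^1(X_b,\cO)$. By Grauert's theorem, $u=\dim P_b$ is constant for general $b$, and $b\mapsto P_b$ is a rational map from $B$ to a Grassmannian. Note that $k/2\leq u\leq\iota$.

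\medskip
{\bf Step 1.} We first make $P_b$ constant. The map $B\to M/H$ has non-zero degree. Hence the harmonic $V/V'$-valued $1$-form representing it is an isomorphism at some point of $B$. Its $(0,1)$-part $\gamma^B$ is antiholomorphic, and is injective on $T^{0,1}B$ at that point. So it is injective at a general point.

Let $B_1$ be a resolution of an irreducible component of a general fibre of $b\mapsto P_b$, and let $P$ be the value of $P_b$ on it. Then
\begin{equation}\label{eq:dimB1}
\dim B_1\geq\tfrac12(q-k)-u(k-u)\geq\tfrac12q-u-u^2.
\end{equation}
Let $\alpha:X^1\to B_1$ be a smooth model of the induced fibration. Its general fibres still satisfy Proposition \ref{prop:fibres}(1), and $\gamma^B$ is injective at a general point of $B_1$.

\medskip
{\bf Step 2.} We derive equation \eqref{eq:beta}. Let $\theta+\vartheta$ be the $(0,1)$-part of the pull-back to $X^1$ of the Maurer--Cartan form of $M$, with $\theta$ valued in $V_\C$ and $\vartheta$ in $\n'_\C$. Then
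\begin{equation}\label{eq:MC}
\db\theta=0,\qquad\db\vartheta+\tfrac12[\theta,\theta]=0.
\end{equation}
For smooth functions $f$ and $g$ with values in $V_\C$ and $\n'_\C$, these equations are preserved by the gauge transformation
\begin{equation}\label{eq:gauge}
\theta\mapsto\theta+\db f,\qquad\vartheta\mapsto\vartheta+\db g+[\theta,f]+\tfrac12[\db f,f].
\end{equation}
Homotopic maps to $M$ give gauge equivalent forms.

Choose a complement $Q$ of $P$ in $V_\C$ and a basis $x_1,\dots,x_u$ of $P$. The $Q$-component of $\theta$ is $\db$-exact on the general fibre of $\alpha$. By Lemma \ref{lem:tf} and the Leray sequence, its class comes from $H^1(B_1,\cO)\otimes Q$. After a gauge transformation, we may therefore write
\[\theta=\sum_{i=1}^u\beta_i\otimes x_i+\alpha^*\gamma,\]
where $\gamma$ is an antiholomorphic $Q$-valued $1$-form on $B_1$. The classes of the $\beta_i$ are independent on the general fibre. The projection of $\gamma$ to $(V/V')_\C$ has the same Dolbeault class as $\gamma^B$, so the two forms are equal. Hence $\gamma$ is injective at a general point of $B_1$.

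Let $\zeta$ belong to the annihilator $[P,P]^\perp\subset(\n'_\C)^*$. By \eqref{eq:MC}, equation \eqref{eq:beta} holds with
\[\beta=-\zeta(\vartheta),\qquad\gamma_i=\zeta[x_i,\gamma],\qquad\eta=\eta_\zeta:=\tfrac12\zeta[\gamma,\gamma].\]
For general $b\in B_1$, let $\cK_b$ be the space of those $\zeta\in[P,P]^\perp$ for which $[\zeta(\vartheta)]$ lies in the span of the $[\beta_i]$ in $H^1(X_b,\cO)$.

We claim that $K_b^\perp\subset\cK_b$. On $X_b$, the pair $(\theta,\vartheta)$ is gauge equivalent to the pull-back $(\theta',\vartheta')$ of the tautological $\fl_b$-valued $(0,1)$-form of $S_b$. Both $\theta$ and $\theta'$ take values in $P$ on $X_b$. So the function $f$ in \eqref{eq:gauge} is holomorphic modulo $P$, hence equal to a constant $c$ modulo $P$. For $\zeta\in K_b^\perp$, it follows that $\zeta(\vartheta')$ is cohomologous to $\zeta(\vartheta)+\zeta[\theta,c]$. On the other hand, $\zeta|_{\fl_b}$ factors through $P$, so $\zeta(\vartheta')$ is a linear combination of the components of $\theta'$. This proves the claim. In particular, $\dim\cK_b\geq p/2$.

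\medskip
{\bf Step 3.} We bound the rank of $\eta_\zeta$. The local classes $[\beta+\sum g_i\beta_i-\epsilon]$ from the proof of Lemma \ref{lem:rank} define a morphism
\[[P,P]^\perp\otimes\cO_{B_1}\longrightarrow R^1\alpha_*\cO/\langle\beta_1,\dots,\beta_u\rangle,\]
whose kernel has general fibre $\cK_b$. So over a dense Zariski open set $B_1^\circ$, the $\cK_b$ form an algebraic subbundle of corank at most $p/2$. We choose $B_1^\circ$ so that all the general properties above hold at each of its points.

Fix $b\in B_1^\circ$ and $\zeta\in\cK_b$. The set $\{b'\in B_1^\circ\ |\ \zeta\in\cK_{b'}\}$ has an irreducible component through $b$ of codimension at most $p/2$. Apply Lemma \ref{lem:rank} to the induced fibration over a resolution of its closure. It shows that $\eta_\zeta$ has rank at most $4u$ on the tangent spaces of this component. Hence $\eta_\zeta$ has rank at most $4u+p$ on $T^{0,1}B_1$ at its smooth points, and by semicontinuity at $b$.

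\medskip
{\bf Step 4.} Let $R=\gamma(T_b^{0,1}B_1)\subset V_\C$. It has dimension $\dim B_1$, and for every $\zeta\in\cK_b$ the form $\zeta[\cdot,\cdot]$ has rank at most $4u+p$ on $R$. Choose $\zeta_0\in\cK_b$ for which this rank is maximal, and let $R_0\subset R$ be the kernel of the corresponding form. Every $\zeta\in\cK_b$ vanishes on $[R_0,R_0]$, since otherwise $\zeta_0+t\zeta$ would have larger rank for small $t\neq0$. Thus $\dim[R_0,R_0]\leq p/2$. By \eqref{eq:dimB1},
\[\iota\geq\dim R_0\geq\tfrac12q-u^2-5u-p.\]
Since $u\leq\iota$, the theorem follows.
\end{proof}

\section{Nilmanifolds not dominated by K\"ahler towers}\label{sec:6}

We will use the following dimension count twice.

\begin{lem}\label{lem:generic}
Assume that $j\binom u2>u(q-u)+j(p-j)$, with $1\leq j\leq p$ and $u\leq q$. Then for all $\omega$ in a non-empty Zariski open subset of $\mathrm{Hom}(\Lambda^2\C^q,\C^p)$, there is no subspace $P\subset\C^q$ of dimension $u$ with $\dim\omega(P,P)\leq p-j$.
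\end{lem}
\begin{proof}
The pairs $(P,K)$ with $\dim P=u$ and $\dim K=p-j$ form a projective variety of dimension $u(q-u)+j(p-j)$. For each pair, the inclusion $\omega(P,P)\subset K$ imposes $j\binom u2$ independent linear conditions on $\omega$. So the maps $\omega$ for which such a pair exists form a proper closed subvariety.
\end{proof}

Such an open set contains rational points. By Malcev's theorem, a nilpotent Lie algebra with rational structure constants is the Lie algebra of a nilmanifold.

\subsection{$2$-step nilmanifolds}
\begin{proof}[Proof of Theorem \ref{thmB}]
Inequality \eqref{eq:main} is Theorem \ref{thm:ineq}. Set $x=\sqrt p$, $t=q/p$ and $\iota_0=1+x+4t$. If $u>\iota_0$, then $u(u-1)>p+4uq/p$. With $j=\lceil p/2\rceil$, this gives
\[j\binom u2>\frac{p^2}4+uq\geq j(p-j)+u(q-u).\]
By Lemma \ref{lem:generic}, the generic Lie algebra of type $(p,q)$ has $\iota(\n)\leq\iota_0$. Now
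\[q-2p-2\iota_0^2-12\iota_0=(t-4)x^2-16(t+1)x-32t^2-64t-14\]
is a concave function of $t$. At $t=6$ and at $t=x^2/100$, it takes the values
\[2x^2-112x-1550\qquad\hbox{and}\qquad0.0068x^4-0.16x^3-4.64x^2-16x-14.\]
Both are positive for $x\geq70$. Hence \eqref{eq:main} fails in the stated range. The inequality $q\leq2\iota(\n)$ fails as well, so $\n$ has no complex structure. In dimension $d\geq35000$, take $p=\lfloor d/7\rfloor$ and $q=d-p$.
\end{proof}

\subsection{Products with tori}
\begin{proof}[Proof of Theorem \ref{thmC}]
Let $\ff_1\oplus\dots\oplus\ff_4$ be the free $4$-step nilpotent Lie algebra on $8$ generators. Then $\dim\ff_2=28$. The bracket $\Lambda^2\ff_2\to\ff_4$ is injective, as one sees in the tensor algebra. Since $5\binom{10}2=225>200=10\cdot18+5\cdot4$, Lemma \ref{lem:generic} provides a surjective rational map $\omega:\Lambda^2\ff_2\to\R^9$ such that $\dim\omega(P,P)\geq5$ for every $10$-dimensional subspace $P\subset(\ff_2)_\C$. Extend $\omega$ to a rational linear map $\ff_4\to\R^9$, and let
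\[\n=\ff_1\oplus\ff_2\oplus\ff_3\oplus\R^9\]
be the corresponding quotient Lie algebra. Let $M$ be a nilmanifold with Lie algebra $\n$.

By Theorem \ref{thmA}, it is enough to show that no ideal $\h$ of $\n\oplus\R^k$ containing $\n'$ has a complex structure. Suppose that $\fl\subset\h_\C$ is one. The projection of $\h$ to $\ff_1\oplus\ff_2$ is $\mathfrak b\oplus\ff_2$ for some $\mathfrak b\subset\ff_1$. The projection of $\fl$ has dimension at least $(\dim\mathfrak b+28)/2$. So it meets $(\ff_2)_\C$ in a subspace $P$ of dimension at least $(28-\dim\mathfrak b)/2\geq10$. The bracket of two elements of $\fl$ which project to $v,w\in P$ is $\omega(v,w)$. Hence $\dim(\fl\cap\C^9)\geq5$, which contradicts $\fl\cap\bar\fl=0$.
\end{proof}

\subsection{Dimension six}
\begin{proof}[Proof of Theorem \ref{thmD}]
The Lie algebra $\n$ has no complex structure \cite{Sal}. Its only ideal of codimension $2$ is $\n'=\Span(e_3,\dots,e_6)$. This ideal is isomorphic to $\h_3\oplus\R$, where $\h_3$ is the Heisenberg algebra, and its center is $\Span(e_5,e_6)$. Suppose that a threefold $X$ dominates $M$, and that $X$ is a K\"ahler tower or has $a(X)>0$.

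We claim that, after a modification, $X$ has a fibration over a curve $B$ whose general fibre $F$ is bimeromorphic to a primary Kodaira surface, with hull $\n'$. If $X$ is a K\"ahler tower, this follows from Theorem \ref{thmA} and Proposition \ref{prop:fibres}, because necessarily $\h=\n'$. Otherwise, a non-constant meromorphic function gives a fibration over a curve, and its general fibre $F$ is not K\"ahler. The Kodaira dimension of $F$ is not $1$, since the relative Iitaka fibration would then make $X$ a tower of curves. By the classification of surfaces \cite{BHPV}, either $b_1(F)=1$ or $F$ is bimeromorphic to a primary Kodaira surface. By Lemma \ref{lem:descent}, the hull $\fa$ has dimension at least $4$. If $b_1(F)=1$, then $\dim\fa\leq1$, so this case does not occur. In the other case, $\fa$ is a quotient of $\h_3\oplus\R$, so it has dimension $4$ and equals $\n'$. This proves the claim.

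By Lemma \ref{lem:descent}, the induced map $\psi:B\to T^2$ has non-zero degree. The holomorphic $1$-form of $F$ comes from the base of the elliptic bundle. Its class therefore annihilates the center of $\n'$, and it is proportional to $e^4+\tau e^3$ with $\tau\notin\R$. This line is the kernel of $\Span(e^3,e^4)\to H^1(F,\cO)$. Hence $\tau$ is a multivalued holomorphic function on the complement of a finite subset of $B$.

The monodromy acts by $e^3\mapsto e^3$ and $e^4\mapsto e^4+ce^3$, where $c$ is the composition of $\psi_*$ with a homomorphism $\pi_1(T^2)\to\R$. This homomorphism is non-zero because $de^4=e^{13}$, and so $c\neq0$. Near each puncture, $\tau$ is single-valued with values in a half-plane, so it extends holomorphically. Then $\mathrm{Im}\,\tau$ is a single-valued harmonic function on $B$. Hence $\tau$ is constant and $c=0$, a contradiction.
\end{proof}

\subsection{A K\"ahler tower without invariant complex structures}\label{s:example}
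To explain the form of Theorems \ref{thmA} and \ref{thmB}, we check that a K\"ahler tower can exist on a nilmanifold whose Lie algebra has no complex structure. This is a direct application of Blanchard's construction \cite{Bl}. By \cite{BMT}, the Lie algebra
\[\n=(0,0,0,0,0,e^{24},e^{15}+e^{23},e^{13})\oplus\R^2\]
has no complex structure. For a suitable lattice, $M$ is a principal $T^4$-bundle over $T^2\times T^4$. Here $e^1,e^2$ are the $1$-forms of the factor $T^2$, and the curvature $\Theta$ lies in the ideal that they generate.

Give the base the structure of a product $C\times T$ of complex tori, with coordinate $z$ on the elliptic curve $C$. Pull back the twistor family of complex structures on $\R^4$ by a double cover $C\to\PP^1$. This gives $W\subset\C^4\otimes\cO_C$ with $E=L\oplus L$ and $\deg L=2$, so that $H^1(C,E)=0$. We have $\Theta^{0,2}=\sum_id\bar z\wedge\epsilon_i\otimes y_i$, with constant $(0,1)$-forms $\epsilon_i$ on $T$ and vectors $y_i\in\C^4$. Choose smooth sections $v_i$ of $E$ on $C$ with $\db v_i=d\bar z\otimes y_i\bmod W$. Then $\tau=\sum_i\epsilon_i\otimes v_i$ solves \eqref{eq:tau}. Thus $M$ is a holomorphic family of complex tori over $C\times T$, and in particular a K\"ahler tower.

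\end{document}
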